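\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}\hypersetup{colorlinks}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\SH}{\operatorname{SH}}

\begin{document}

\title[Action-index relation for perfect Reeb flows]{A short proof of
the action-index relation\\ for perfect Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\"urel proved that the mean index is proportional to the action on the
closed orbits of a perfect Reeb flow on the standard contact sphere. We
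derive this theorem in a few lines from the action filtration on
ordinary symplectic homology and the vanishing of that homology for the
ball. The argument needs neither the Bourgeois--Oancea exact sequence
nor the shift operator in equivariant homology. We also give one short
proof of both of her upper bounds on the number of simple closed orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

\subsection{Introduction}
The subject of this note is a theorem of G\"urel, \cite[Thm.\ 1.2]{Gu},
about non-degenerate Reeb flows on the standard contact $S^{2n-1}$ with
zero contact homology differential. Such flows are called perfect, and
the theorem says that all their closed orbits have the same ratio of
mean index to action. We give a simpler proof of this fact.

Relations of this kind go back to Ekeland and Hofer, \cite{EH}, for
convex hypersurfaces, and have a counterpart for Hamiltonian
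diffeomorphisms, \cite{ChGG}. They now play an important part in the
work on the conjecture that a Reeb flow on the sphere has either $n$ or
infinitely many simple closed orbits; see \cite{CGG1,CGG2,GG}.

As was observed in \cite{Gu}, the heart of the matter is that the action
of a good orbit increases with its Conley--Zehnder index. The proofs of
this monotonicity known to us rely on an operator of degree $-2$. In
\cite{Gu} the operator comes from the Bourgeois--Oancea exact sequence,
\cite{BO2}, which compares contact and symplectic homology and describes
the operator by holomorphic curves in the symplectization. Ginzburg and
G\"urel, \cite{GG}, use instead the shift operator in $S^1$-equivariant
symplectic homology and prove a Lusternik--Schnirelmann inequality for
it. The same operator is behind the monotonicity in $k$ of the
capacities $c_k$ of Gutt and Hutchings, \cite{GH}.

We show that no such operator is needed. A good orbit of index $m$
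contributes two generators to ordinary symplectic homology, of degrees
$m$ and $m+1$. As the action threshold grows, each generator either
creates a homology class or kills one. The lower generator cannot create
a class. Indeed, the total homology is zero, so the class would have to
be killed later, while for a perfect flow the only generator of degree
$m+1$ has the same action. Thus the lower generator kills a class, and
for $m>n+1$ only the orbit of index $m-2$ can have created that class.
This orbit therefore has smaller action.

The Floer theory used here consists of the local homology of a
non-degenerate orbit and the homology of the ball. Both are already
needed on the route through \cite{BO2}: the former to set up the exact
sequence, and the latter to see that the operator is non-zero. The rest
of that route is replaced by the short diagram chase in Lemma
\ref{lem:order}.

The closest precedent for our point of view is the work of \c{C}ineli,
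Ginzburg and G\"urel, who read off properties of closed orbits from the
births and deaths of classes in ordinary symplectic homology. In
\cite[Thms.\ C and E]{CGG1} they treat dynamically convex flows with
finitely many simple closed orbits. They show, using the Smith
inequality and index recurrence, that the filtered homology is
one-dimensional, deduce the monotonicity, and then obtain the
action-index relation from \cite{GG}. In \cite[Thm.\ D]{CGG2} the
relation is proved for non-degenerate flows under the hypothesis that
the filtered homology is one-dimensional over both $\Q$ and $\Z/2\Z$.
Our argument starts directly from perfectness and requires no knowledge
of the dimension of the filtered homology.

\subsection{Main results}
Throughout, $n\geq 2$ and homology has rational coefficients. We write
$\A(x)$, $\mu(x)$ and $\Delta(x)$ for the action, the Conley--Zehnder
index and the mean index of a closed Reeb orbit $x$. As in \cite{Gu},
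$\HC_*$ is the linearized contact homology; see Section
\ref{sec:prelim}.

\begin{Definition}[\cite{Gu}]
We call a contact form \emph{perfect} when it is non-degenerate and its
contact homology complex has zero differential.
\end{Definition}

The main result to be proved is the following.

\begin{Theorem}[{\cite[Thm.\ 1.2]{Gu}}]
\label{thm:res}
The ratio $\Delta(x)/\A(x)$ takes the same value on all closed Reeb
orbits $x$ of a perfect contact form on $(S^{2n-1},\xi_{std})$.
\end{Theorem}

The number of simple closed orbits may be infinite here, and odd orbits
are allowed.

The other two new theorems of \cite{Gu} are upper bounds on the number
of simple orbits. Let $(M^{2n-1},\xi)$ be a closed contact manifold with
an exact filling $W$ such that $c_1(TW)=0$. Assume that
\begin{equation}
\label{eq:fin}
\sum_{d\leq 2n-4}\dim\HC_d(\xi)<\infty ,
\end{equation}
and put
$$
b=\limsup_{m\to\infty}\sum_{d=m}^{m+2n-2}\dim \HC_d(\xi).
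$$
For the standard sphere $b=n$.

\begin{Theorem}[{\cite[Thms.\ 1.5 and 1.7]{Gu}}]
\label{thm:bound}
Let $x_1,\dotsc,x_r$ be distinct simple closed orbits of a perfect
contact form on $(M,\xi)$. Then $r\leq b$ in each of the following
cases:
\begin{itemize}
\item[(a)] all the orbits $x_i$ are even;
\item[(b)] the numbers $1/\Delta(x_i)$ are linearly independent over
$\Q$.
\end{itemize}
\end{Theorem}

Our proof of Theorem \ref{thm:bound} keeps the idea of \cite{Gu}, which
is to bring iterates of all $r$ orbits into one window of degrees. It is
shorter because a single linear flow on a torus handles both cases. For
exact orbit counts when all indices have the same parity, see
\cite{AM1,AM2}. We do not revisit the theorem of Bourgeois, Cieliebak
and Ekholm on $S^3$, \cite{BCE}, which is reproved in \cite{Gu} as an
application.

\begin{Remark}
Contact homology enters the proof of Theorem \ref{thm:res} only to turn
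perfectness into the list of indices \eqref{eq:P} below. From that point
on the argument belongs to Hamiltonian Floer theory on $\R^{2n}$ and is
independent of the foundations of contact homology.
\end{Remark}

\subsection{An example}
The model to keep in mind is the ellipsoid $\sum_l\pi|u_l|^2/c_l\leq 1$
with $c_j/c_l$ irrational for $j\neq l$. Its boundary carries $n$ simple
closed orbits $x_j$, and
$$
\A(x_j^k)=kc_j,\qquad
\mu(x_j^k)=n-1+2\sum_{l=1}^n\lfloor kc_j/c_l\rfloor .
$$
The form is perfect and $\Delta/\A=2\sum_l 1/c_l$. After the action
threshold has passed $i$ orbits, the filtered symplectic homology is
$\Q$, in degree $n+2i$. Thus each orbit kills one class and creates the
next.

\section{Preliminaries}
\label{sec:prelim}

This section lists the standard facts that we use. Apart from
Kronecker's theorem, nothing else is quoted in the proofs.

\subsection{Orbits, indices and contact homology}
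Let $\alpha$ be a non-degenerate contact form on $M^{2n-1}$. Closed
orbits include iterated ones, and only finitely many of them have action
below any given bound. A simple orbit is \emph{even} or \emph{odd}
according to the parity of the number of eigenvalues of its linearized
return map in $(-1,0)$. The even iterates of odd simple orbits are
\emph{bad}, and all other orbits are \emph{good}. In particular, an odd
iterate of a simple orbit is always good.

Indices are taken with respect to a fixed trivialization of the square
of the determinant line bundle of the filling; for the sphere the choice
is immaterial. We have $\A(x^k)=k\A(x)>0$ and, by \cite{SZ},
\begin{equation}
\label{eq:index}
\Delta(x^k)=k\Delta(x),\qquad |\mu(x)-\Delta(x)|\leq n-1 .
\end{equation}
Hence $\mu(x^k)/k\to\Delta(x)$ as $k\to\infty$.

The contact homology complex has the good orbits as a basis, with $x$ in
degree $\mu(x)+n-3$; see \cite{Bo}. So, for a perfect form, $\dim\HC_d$
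is the number of good orbits of degree $d$. For the standard sphere,
$\HC_d$ is $\Q$ when $d=2n-2,\,2n,\,2n+2,\dotsc$ and zero otherwise,
\cite{Bo}. The good orbits of a perfect form on the sphere can therefore
be listed as
\begin{equation}
\label{eq:P}
z_1,\ z_2,\ z_3,\dotsc\quad\text{with}\quad \mu(z_k)=n-1+2k .
\end{equation}

\subsection{Symplectic homology}
A contact form on $(S^{2n-1},\xi_{std})$ can be written as
$\alpha=f\lambda|_{S^{2n-1}}$, where
$\lambda=\frac12\sum(p_l\,dq_l-q_l\,dp_l)$ and $f$ has no zeros.
Applying complex conjugation if necessary, we may assume that $f>0$. The
map $u\mapsto\sqrt{f(u)}\,u$ then identifies $\alpha$ with the
restriction of $\lambda$ to the boundary of a star-shaped domain
$W\subset\R^{2n}$.

Let $\alpha$ be non-degenerate, let $a_1<a_2<\dotsb$ be the actions of
its closed orbits, and set $a_0=0$. Denote by $V^i_*$ the symplectic
homology of $W$ below an action level $t\in(a_i,a_{i+1})$. This is the
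Floer homology of an admissible Hamiltonian of slope $t$, graded by the
Conley--Zehnder index. The continuation maps
$V^0_*\to V^1_*\to V^2_*\to\dotsb$ have the following properties.

\begin{itemize}
\item[(S1)] $V^0_*\cong H_{*+n}(W,\partial W)$. In particular, $V^0_m=0$
for $m>n$.

\item[(S2)] For every $i\geq 1$ there is an exact sequence
$$
\dotsb\to L^i_{m+1}\to V^{i-1}_m\to V^i_m\to L^i_m\to
V^{i-1}_{m-1}\to\dotsb ,
$$
where $\dim L^i_m$ is the number of good orbits of action $a_i$ whose
index is $m$ or $m-1$.

\item[(S3)] $\SH_*(W)=\varinjlim V^i_*=0$.
\end{itemize}

For (S1) and (S3) see \cite{Vi} or the survey \cite{Oa}. The reason for
(S3) is that the limit does not depend on the star-shaped domain, and
for the ball the Floer homology of slope $t$ sits in one degree, which
tends to infinity with $t$.

The sequence in (S2) is the homology sequence of a pair: the Floer
complex of slope slightly above $a_i$, and its subcomplex generated by
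the constant orbits and the orbits of period less than $a_i$. The
quotient complex is a direct sum over the orbits $z$ of period $a_i$.
Each summand has two generators, of degrees $\mu(z)$ and $\mu(z)+1$,
\cite{CFHW}. Its differential is zero if $z$ is good and multiplication
by $\pm2$ if $z$ is bad, \cite[Lemma 4.28]{BO1}; see also \cite{Gt}.
This gives the stated dimension of $L^i_m$ over $\Q$.

Properties (S1)--(S3) hold for every non-degenerate star-shaped domain.
They involve no information about the Floer trajectories between
different closed orbits.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:res}}
Let $\alpha$ be perfect, with good orbits listed as in \eqref{eq:P}.

\begin{Lemma}
\label{lem:order}
We have $\A(z_{k-1})<\A(z_k)$ for all $k\geq 2$.
\end{Lemma}

\begin{proof}
Write $m=\mu(z_k)$ and $\A(z_k)=a_i$. By \eqref{eq:P}, the only good
orbit of index $m$ or $m+1$ is $z_k$, so $L^j_{m+1}=0$ for $j>i$. By
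(S2), all the maps
$$
V^i_m\to V^{i+1}_m\to V^{i+2}_m\to\dotsb
$$
are injective. Their limit is zero by (S3), and hence $V^i_m=0$. Now
(S2) shows that the non-zero space $L^i_m$ embeds in $V^{i-1}_{m-1}$.

Let $j\leq i-1$ be the least integer with $V^j_{m-1}\neq0$. Since
$m-1>n$, we have $j\geq1$ by (S1), and then $L^j_{m-1}\neq0$ by (S2).
Thus some good orbit of index $m-1$ or $m-2$ has action $a_j<a_i$. By
\eqref{eq:P}, this orbit is $z_{k-1}$.
\end{proof}

The ratio $\Delta/\A$ does not change under iteration, so it is enough
to compare two simple orbits $x$ and $y$. For a large odd integer $q$,
let $p$ be the largest odd integer with $p\A(x)\leq q\A(y)$. The orbits
$x^p$ and $y^q$ are good and $\A(x^p)\leq\A(y^q)$. By Lemma
\ref{lem:order},
$$
\mu(x^p)\leq\mu(y^q).
$$
Divide by $q$ and let $q\to\infty$. Since $p/q\to\A(y)/\A(x)$, we obtain
$$
\frac{\A(y)}{\A(x)}\,\Delta(x)\leq\Delta(y),
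$$
that is, $\Delta(x)/\A(x)\leq\Delta(y)/\A(y)$. Exchanging $x$ and $y$
gives the opposite inequality. \hfill$\square$

\begin{Remark}
The statement of Lemma \ref{lem:order} is the key observation of
\cite{Gu}, and the last paragraph is a shortened form of the count of
iterates in \cite{ChGG,Gu}. Our contribution is the proof of the lemma.
\end{Remark}

\begin{Remark}
That proof looks at only a few adjacent degrees, and so it gives a
little more. Properties (S1) and (S2) hold for any Liouville domain $W$
with $c_1(TW)=0$ and non-degenerate boundary. Suppose that there is
$m_0>n$ such that, for all $m\geq m_0$, we have $\SH_m(W)=0$ and at most
one good orbit has index in $\{m,m+1\}$. By the proof of the lemma, for
each good orbit of index $m\geq m_0+2$ there is a good orbit of smaller
action and of index $m-1$ or $m-2$. The first value is excluded by the
hypothesis. Descending in steps of two, we see that the action increases
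with the index among the good orbits of index at least $m_0$. The limit
argument then shows that $\Delta/\A$ is constant on the orbits with
$\Delta>0$.
\end{Remark}

\subsection{Proof of Theorem \ref{thm:bound}}
Put $\Delta_i=\Delta(x_i)$. If $\Delta_i\leq0$, then by \eqref{eq:index}
the odd iterates of $x_i$ are infinitely many good orbits of degree at
most $2n-4$. For a perfect form this contradicts \eqref{eq:fin}. Hence
$\Delta_i>0$ for all $i$.

Consider the one-parameter subgroup
$$
\gamma(T)=\Big(\frac{T}{2\Delta_1},\dotsc,\frac{T}{2\Delta_r}\Big)
\in\R^r/\Z^r .
$$
It returns to any neighborhood of $0$ at arbitrarily large times $T$.
Indeed, for every $N>0$ the sequence $\gamma(N),\gamma(2N),\dotsc$ has
two terms as close together as we wish, and we can take their
difference. In case (b), it also visits any neighborhood of
$(1/2,\dotsc,1/2)$ at arbitrarily large times. This is Kronecker's
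theorem, \cite[Thm.\ 444]{HW}: a linear flow on a torus with rationally
independent frequencies has dense forward orbits.

We use the point $0$ in case (a) and the point $(1/2,\dotsc,1/2)$ in
case (b). This gives arbitrarily large $T$ and integers $k_i$, all odd
in case (b), such that
$$
|T-k_i\Delta_i|<1/2\quad\text{for } i=1,\dotsc,r .
$$
For $T>1/2$ the $k_i$ are positive, and in either case the $r$ orbits
$x_i^{k_i}$ are good and distinct. By \eqref{eq:index}, their indices
lie in the open interval $(T-n+1/2,\,T+n-1/2)$, which contains at most
$2n-1$ integers. Since the form is perfect,
$$
r\leq\sum_{d=m}^{m+2n-2}\dim\HC_d(\xi)
$$
for arbitrarily large $m$. Therefore $r\leq b$. \hfill$\square$

\end{document}
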